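\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\let\subset\subseteq \let\eps\varepsilon
\def\le{\leqslant} \def\ge{\geqslant}
\def\Ex{\mathbb{E}} \def\Pr{\mathbb{P}} \def\N{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{A short proof for chromatic thresholds in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Griffiths, Kohayakawa and Morris determined the chromatic threshold $\delta_\chi(H,p)$ of a graph $H$ in $G(n,p)$, for most functions $p$, when $\chi(H)\notin\{3,4\}$ and when $\chi(H)=4$ and $m_2(H)\ge2$. Their key step is to find a subgraph of large girth and chromatic number on at most $\eps/p$ vertices.

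We give a short proof of their theorem, in which this subgraph is chosen greedily. The argument covers every graph $H$ with $\chi(H)\ne3$, and so also disproves their conjecture that some $4$-chromatic graph behaves differently.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s~\cite{Erd59} showed that forbidding short cycles places no bound on the chromatic number of a graph. Erd\H{o}s and Simonovits~\cite{ES73} asked how large the minimum degree of an $H$-free graph must be before such a bound does hold. The answer is measured by the \emph{chromatic threshold} $\delta_\chi(H)$, which Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ChromThresh} computed for every graph $H$. In two later papers~\cite{dense,sparse} they studied the same question inside the random graph $G(n,p)$.

\begin{defn}
Let $H$ be a graph and let $p=p(n)$. Call $d>0$ \emph{admissible} if, for some constant $C$, with high probability all $H$-free spanning subgraphs $G\subset G(n,p)$ with $\delta(G)\ge dpn$ have $\chi(G)\le C$. We write $\delta_\chi(H,p)$ for the infimum of the admissible numbers, and $\delta_\chi(H)=\delta_\chi(H,1)$.
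\end{defn}

As usual, let
\[
\pi(H)=\frac{\chi(H)-2}{\chi(H)-1}\qquad\text{and}\qquad
m_2(H)=\max\bigg\{\frac{e(F)-1}{v(F)-2}\,:\,F\subset H,\ v(F)\ge3\bigg\}.
\]
We assume throughout that $H$ has at least two edges, so that $\pi(H)$ and $n^{-1/m_2(H)}$ are defined. Our aim is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
If $\chi(H)\ne3$, then
\[
\delta_\chi(H,p)=
\begin{cases}
\delta_\chi(H)&\text{if $p>0$ is constant,}\\
\pi(H)&\text{if $n^{-1/m_2(H)}\ll p\ll1$,}\\
1&\text{if $\frac{\log n}{n}\ll p\ll n^{-1/m_2(H)}$.}
\end{cases}
\]
\end{theorem}

This is the main theorem of~\cite{sparse} (Theorem~1.2 there), except that we do not assume $m_2(H)\ge2$ when $\chi(H)=4$. Infinitely many $4$-chromatic graphs have $m_2(H)<2$, see~\cite[Proposition~3.6]{sparse}. It was conjectured~\cite[Conjecture~6.1]{sparse} that for one of them $\delta_\chi(H,p)<\pi(H)$ somewhere in the second range. Theorem~\ref{thm:main} shows that this never happens.

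The proof in~\cite{sparse} quotes two results from other papers: the case of constant $p$ from~\cite{dense}, and the upper bound in the second range from Conlon and Gowers~\cite{ConGow} and Schacht~\cite{Schacht}. We quote the same two results, for the same purposes. The work done in~\cite{sparse} consists of the lower bounds in the second and third ranges, and we prove both from scratch.

The difficulty lies in the second range, where one needs a subgraph of large girth and chromatic number on at most $\eps/p$ vertices. In~\cite{sparse} it is found by counting unusually dense sets of this size. That requires a variance calculation, carried out for $p\gg n^{-1/2}$, and a further lemma showing that some set so counted is otherwise typical. We instead build the subgraph in a bounded number of layers, each consisting of vertices with exactly one neighbour in every earlier layer. A positive proportion of vertices qualify at each step, so there is nothing to count, and the argument works for all $1/n\ll p\ll1$.

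The remaining ingredients are not new. We extend the small subgraph to a spanning one by the construction of~\cite[Theorem~3.5]{sparse}. In the third range we replace the Kim--Vu inequality~\cite{KV} by a deletion argument of Krivelevich~\cite{Kri}, as suggested by a referee in a footnote to~\cite{sparse}.

\subsection*{Organisation of the paper}

Section~\ref{sec:small} contains the greedy construction, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. Section~\ref{sec:open} records what is left open. By Chernoff's inequality we mean the bound $\Pr\big(|X-\Ex X|\ge\eta\,\Ex X\big)\le2e^{-\eta^2\Ex X/3}$ for binomial $X$ and $0<\eta\le1$, see~\cite{JLR}.

\section{Small subgraphs of $G(n,p)$ with large girth and chromatic number}\label{sec:small}

The following proposition takes the place of~\cite[Proposition~2.1]{sparse}. (That result also includes an expansion property, which is used only for $3$-chromatic $H$.)

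\begin{prop}\label{prop:small}
Fix $k\in\N$ and $\eps>0$, and let $1/n\ll p\ll1$. With high probability $G(n,p)$ has a subgraph $F$ with
\[
v(F)\le\eps/p,\qquad\chi(F)>k\qquad\text{and}\qquad\operatorname{girth}(F)>k.
\]
\end{prop}

A typical set of $\eps/p$ vertices spans too few edges, so the vertices of $F$ have to be selected. We will select them so that they carry the following random graph $Z(t,m)$. Its vertex set is the union of disjoint sets $A_1,\dots,A_t$ of size $m$. For all $i<j$, each vertex of $A_j$ chooses one neighbour in $A_i$ uniformly at random. These choices are independent, and there are no other edges.

This is a random version of Zykov's construction~\cite{Zykov}. Similar models were used by Pyber, R\"odl and Szemer\'edi~\cite{PRS}, with layers of very different sizes, and by Amit, Linial and Matou\v{s}ek~\cite{ALM}, with random matchings between the layers. The deletion argument of Erd\H{o}s~\cite{Erd59} applies to it directly.

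\begin{lemma}\label{lem:Z}
Fix $k\in\N$ and let $t=10k^2$. With probability tending to $1$ as $m\to\infty$, some subgraph of $Z(t,m)$ has both girth and chromatic number greater than $k$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $s\ge5km$ vertices, and put $s_i=|S\cap A_i|\le m$. Then
\[
\sum_{i<j}s_is_j=\frac12\sum_is_i(s-s_i)\ge\frac{s(s-m)}2\ge\frac{5km\cdot4km}{2}=tm^2,
\]
so the probability that $S$ is independent is
\[
\prod_{i<j}\Big(1-\frac{s_i}m\Big)^{s_j}\le\exp\bigg(-\frac1m\sum_{i<j}s_is_j\bigg)\le e^{-tm}.
\]
There are at most $2^{tm}$ such sets, so with high probability none is independent.

A given cycle of length $\ell$ is present with probability at most $m^{-\ell}$, since its edges would have to come from $\ell$ different choices, each with a prescribed outcome. The expected number of cycles of length at most $k$ is therefore at most $\sum_{\ell=3}^kt^\ell=O(1)$. By Markov's inequality, with high probability there are at most $tm/2$ of them. Delete a vertex from each. The remaining graph has girth greater than $k$, and it has at least $tm/2=k\cdot5km$ vertices but no independent set of size $5km$. Hence it is not $k$-colourable.
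\end{proof}

To find $Z(t,m)$ in $G(n,p)$, we take each layer from a fresh block of vertices, looking only at how many neighbours a vertex has in each earlier layer. Das Sarma, Deshpande and Kannan~\cite{DDK} used a selection of this kind to find dense subgraphs of $G(n,1/2)$. The point here is that it reveals nothing about \emph{which} vertices the neighbours are.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $t=10k^2$ and $m=\lfloor\eps/(tp)\rfloor$, so that $m\to\infty$ and $m=o(n)$. A vertex outside a given $m$-set has exactly one neighbour in it with probability
\[
q=mp(1-p)^{m-1}\to(\eps/t)\,e^{-\eps/t}>0.
\]
Fix disjoint sets $W_1,\dots,W_t\subset[n]$ of size $\lfloor n/t\rfloor$. For $j=1,\dots,t$ in turn, let $A_j$ consist of the first $m$ vertices of $W_j$ that have exactly one neighbour in each of $A_1,\dots,A_{j-1}$. The earlier layers are determined by the edges inside $W_1\cup\dots\cup W_{j-1}$. Given these edges, the number of qualifying vertices in $W_j$ is binomial with mean $q^{j-1}\lfloor n/t\rfloor=\Omega(n)$. Since $m=o(n)$, Chernoff's inequality shows that with high probability all $t$ steps succeed.

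Now fix a possible outcome $(B_1,\dots,B_t)$ of this process, and consider the sets
\[
N(v)\cap B_i\qquad\text{for $i<j$ and $v\in W_j$.}
\]
They involve disjoint sets of pairs, so they are independent $p$-random subsets of the sets $B_i$. Conditioned on their sizes, they remain independent, and each is uniform among the subsets of its size. The event that $A_j=B_j$ for every $j$ depends only on these sizes, and it forces $|N(v)\cap B_i|=1$ whenever $i<j$ and $v\in B_j$. Conditioned on this event, the edges between the sets $B_1,\dots,B_t$ therefore form a graph distributed exactly as $Z(t,m)$. As $tm\le\eps/p$, Lemma~\ref{lem:Z} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The upper bound in the second range comes from the Erd\H{o}s--Stone theorem for random graphs.

\begin{theorem}[Conlon and Gowers~\cite{ConGow}, Schacht~\cite{Schacht}]\label{thm:CGS}
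Let $H$ contain a cycle, let $\gamma>0$, and let $p\gg n^{-1/m_2(H)}$. With high probability no $H$-free subgraph of $G(n,p)$ has more than $\big(\pi(H)+\gamma\big)p\binom n2$ edges.
\end{theorem}

For smaller $p$, all copies of $H$ can be destroyed at little cost to any vertex. Following Krivelevich~\cite{Kri}, we remove a maximal family of edge-disjoint copies of a densest subgraph of $H$, and control this family by the counting argument of Erd\H{o}s and Tetali~\cite{ET}.

\begin{prop}\label{prop:below}
Fix a graph $H$, $k\in\N$ and $\gamma>0$, and let $\frac{\log n}n\ll p\ll n^{-1/m_2(H)}$. With high probability $G(n,p)$ has an $H$-free spanning subgraph $G$ with
\[
\delta(G)\ge(1-\gamma)pn\qquad\text{and}\qquad\chi(G)>k.
\]
\end{prop}

\begin{proof}
We may assume that $\gamma\le1/k$. Choose $H'\subset H$ with $h\ge3$ vertices and $1+m_2(H)(h-2)$ edges. The expected number $\mu$ of copies of $H'$ in $G(n,p)$ through a given vertex satisfies
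\[
\mu\le hn^{h-1}p^{e(H')}=h\cdot pn\cdot\big(np^{m_2(H)}\big)^{h-2}=o(pn).
\]
Let $\ell=\lceil\gamma pn/(2h)\rceil$, so that $\mu\ll\ell$ and $\log n\ll\ell$. Edge-disjoint copies appear independently, so a given vertex lies in $\ell$ edge-disjoint copies of $H'$ with probability at most
\[
\mu^\ell/\ell!\le(e\mu/\ell)^\ell=o(1/n).
\]
Thus with high probability no vertex does. Take a maximal family of edge-disjoint copies of $H'$ in $G(n,p)$, and delete all their edges to form $G$. By maximality $G$ is $H'$-free, and hence $H$-free. Each vertex has lost at most $h(\ell-1)\le\gamma pn/2$ edges.

By Chernoff's inequality and the union bound, with high probability every degree in $G(n,p)$ is at least $(1-\gamma/2)pn$, and every set $S$ of at least $n/k$ vertices spans more than $p|S|^2/4$ edges of $G(n,p)$. (Each set fails with probability $e^{-\Omega(pn^2)}=o(2^{-n})$.) The first property gives $\delta(G)\ge(1-\gamma)pn$. By the second, each such $S$ contains a vertex with more than $p|S|/2\ge\gamma pn/2$ edges into $S$, and one of these survives in $G$. So $S$ is not independent in $G$, and $\chi(G)>k$.
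\end{proof}

The first line of Theorem~\ref{thm:main} is a result of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris on dense random graphs.

\begin{theorem}[{\cite[Theorem~1.2]{dense}}]\label{thm:const}
If $p\in(0,1]$ is constant, then $\delta_\chi(H,p)=\delta_\chi(H)$ for all graphs~$H$.
\end{theorem}

The last ingredient extends~\cite[Theorem~3.5]{sparse} from $p\gg n^{-1/2}$ to $p\gg\frac{\log n}{n}$.

\begin{theorem}\label{thm:lower}
Fix integers $r\ge4$ and $k\ge1$, fix $\gamma>0$, and let $\frac{\log n}n\ll p\ll1$. With high probability $G(n,p)$ has a spanning subgraph $G$ with
\[
\delta(G)\ge\Big(\frac{r-2}{r-1}-\gamma\Big)pn\qquad\text{and}\qquad\chi(G)>k,
\]
in which any $k$ vertices induce an $(r-1)$-colourable graph.
\end{theorem}

We first check that these four statements give the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constant $p$ is covered by Theorem~\ref{thm:const}. If $H$ is a forest, then $m_2(H)\le1$ and the third range is empty. Moreover, a graph of chromatic number at least $v(H)$ has a subgraph of minimum degree at least $v(H)-1$, into which $H$ embeds greedily. So $\delta_\chi(H,p)=0=\pi(H)$ for all $p$. We may thus assume that $H$ contains a cycle. Then $m_2(H)>1$, and $p\gg\frac{\log n}n$ in both remaining ranges.

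In the second range every $d>\pi(H)$ is admissible, since by Theorem~\ref{thm:CGS} with high probability no $H$-free spanning subgraph has minimum degree at least $dpn$. This settles the case $\chi(H)=2$. If $\chi(H)=r\ge4$, then the graph in Theorem~\ref{thm:lower} is $H$-free for every $k\ge v(H)$. Since $k$ and $\gamma$ are arbitrary, no $d<\pi(H)$ is admissible.

In the third range every $d>1$ is admissible, since with high probability $G(n,p)$ itself has minimum degree less than $dpn$. By Proposition~\ref{prop:below}, no $d<1$ is admissible.
\end{proof}

It remains to prove Theorem~\ref{thm:lower}. The graph given by Proposition~\ref{prop:small} is so small that, together with all its neighbours, it fits inside one class of a balanced $(r-1)$-partition.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a set $W$ of $\lfloor n/(2r)\rfloor$ vertices. We expose $G(n,p)$ in three rounds.

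First expose the pairs inside $W$, and apply Proposition~\ref{prop:small} with $|W|$ in place of $n$ and $\eps=1/(2r)$. With high probability we obtain a subgraph $F$, with girth and chromatic number greater than $k$, whose vertex set $U\subset W$ satisfies $|U|\le1/(2rp)=o(n)$.

Next expose the pairs between $U$ and $[n]\setminus W$. Since $\frac{r-2}{r-1}<1-\frac1{2r}<1$, Chernoff's inequality shows that with high probability every vertex of $U$ has between $\frac{r-2}{r-1}pn$ and $pn$ neighbours outside $W$. The set $I$ of all these neighbours then has size at most $|U|pn\le n/(2r)$, so $|W\cup I|\le n/r$. We can therefore choose a partition $[n]=V_1\cup\dots\cup V_{r-1}$, into classes whose sizes differ by at most one, with $W\cup I\subset V_1$.

Finally expose all other pairs. Let $G$ be the spanning subgraph of $G(n,p)$ that consists of the edges of $F$, all edges between $U$ and $I$, and all edges that avoid $U$ and join two different classes. Then $\chi(G)\ge\chi(F)>k$, and the vertices of $U$ have degree at least $\frac{r-2}{r-1}pn$. For each $v\notin U$ there are $\big(\frac{r-2}{r-1}-o(1)\big)n$ pairs joining $v$ to a vertex outside $U$ in another class, and none of them was exposed in the first two rounds. So with high probability all such $v$ also have the required degree, by Chernoff's inequality.

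Now let $S$ be a set of at most $k$ vertices. Give colour $i$ to the vertices of $S$ in $V_i\setminus U$, which is an independent set in $G$. The set $S\cap U$ induces a forest in $G$, as $F$ has girth greater than $k$, and its neighbours in $S\setminus U$ lie in $I$ and so have colour $1$. Colouring this forest with colours $2$ and $3$ gives a proper $(r-1)$-colouring of $G[S]$, because $r\ge4$.
\end{proof}

\section{Open problems}\label{sec:open}

The last step above needs three colours, so it does not apply when $\chi(H)=3$. In that case the formula of Theorem~\ref{thm:main} can fail: for example, $\delta_\chi(C_5,p)=1/3$ when $n^{-1/2}\ll p\ll1$, see~\cite[Theorem~1.4]{sparse}. The following problem is solved only in part in~\cite{dense,sparse}.

\begin{prob}
For which $3$-chromatic graphs $H$ is $\delta_\chi(H,p)=1/2$ throughout the range $n^{-1/m_2(H)}\ll p\ll1$, and what values occur for the others?
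\end{prob}

Our argument also leaves open the window $p=\Theta\big(n^{-1/m_2(H)}\big)$ between the second and third ranges, which is the subject of~\cite[Problem~6.4]{sparse}.

\end{document}
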